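\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acal}{{\mathcal A}}
\newcommand{\kcal}{{\mathcal K}}
\newcommand{\scal}{{\mathcal S}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ps}{\operatorname{ps}}
\newcommand{\rs}{\operatorname{rs}}
\newcommand{\spreh}{\operatorname{\widehat{s}}}

\begin{document}

\title[Small spread and maximal resolvability]
{A short proof that spaces of small spread are maximally resolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54A25, 03E05}

\begin{abstract}
Sharpening a theorem of Pavlov, Juh\'asz, Soukup and Szentmikl\'ossy
showed that if $\kappa$ is an uncountable regular cardinal and the
space $X$ has no discrete subspace of size $\kappa$, while all its
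non-empty open sets have size at least $\kappa$, then
\begin{enumerate}
\item $X$ is $\kappa$-resolvable, and in fact
\item $X$ is maximally resolvable.
\end{enumerate}
We give short, self-contained proofs of both statements. For (1), a
counting argument of Lipin takes the place of stationary sets. The
main saving is in (2), where the case of singular dispersion
character is settled by cutting an open set into few pieces to which
the inductive hypothesis applies.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a non-empty topological space; no separation axioms are
assumed. Its {\em dispersion character} $\Delta(X)$ is the least size
of a non-empty open subset of $X$. We call $X$ {\em
$\kappa$-resolvable} if there are $\kappa$ pairwise disjoint dense
sets in $X$, and {\em maximally resolvable} if this holds for
$\kappa=\Delta(X)$. Subsets always carry the subspace topology. Note
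that deleting fewer than $\Delta(X)$ points from $X$ leaves a dense
set. Throughout, $\kappa$ and $\lambda$ are infinite cardinals.

This section collects three ways of producing disjoint dense sets.
Each of them comes from earlier work, but we prove all three, so that
nothing in the next section rests on a citation. The first is due to
El'kin \cite{El}.

\begin{lemma}\label{lm:elkin}
If each non-empty open subset of $X$ has a non-empty
$\kappa$-resolvable subspace, then $X$ is $\kappa$-resolvable.
\end{lemma}

\begin{proof}
A maximal disjoint family $\kcal$ of non-empty $\kappa$-resolvable
subspaces has dense union. Choose disjoint dense sets $E^K_i$
$(i<\kappa)$ in each $K\in\kcal$. Then the sets
$\bigcup_{K\in\kcal}E^K_i$ $(i<\kappa)$ are disjoint and dense in $X$.
\end{proof}

The second goes back to Pavlov \cite{Pa} in the case where $\scal$
consists of the left separated sets; see \cite[Lemma 1.2]{JSS}. We
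shall apply it to two other families.

\begin{lemma}\label{lm:peel}
Suppose that every subspace of $X$ has a dense subset belonging to the
family $\scal$. Then either $X$ is $\kappa$-resolvable, or some
non-empty open set is covered by fewer than $\kappa$ pairwise disjoint
members of $\scal$.
\end{lemma}

\begin{proof}
For $\xi<\kappa$ choose recursively a dense subset $D_\xi\in\scal$ of
$X\setminus\bigcup_{\eta<\xi}D_\eta$. If every $D_\xi$ is dense in $X$,
the first alternative holds. Otherwise a non-empty open set misses
some $D_\xi$, and so it is contained in $\bigcup_{\eta<\xi}D_\eta$.
\end{proof}

The third adapts an argument by which Lipin \cite[Lemmas 4.3 and
4.5]{Li}, building on \cite[Theorem 2.7]{JSS2}, studied regular spaces
with many complete accumulation points. The idea of counting the
members of a large almost disjoint family is taken from him.

\begin{lemma}\label{lm:ad}
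Let $L$ be a space of regular cardinality $\kappa$ in which every set
of size $\kappa$ has a non-empty subset of dispersion character
$\kappa$. Then $L$ has a non-empty $\kappa$-resolvable subspace.
\end{lemma}

\begin{proof}
There is a family $\acal\subset[L]^\kappa$ with $|\acal|>\kappa$ that
is {\em almost disjoint}, i.e.\ distinct members share fewer than
$\kappa$ points. (This is classical. Extend a partition of $L$ into
$\kappa$ sets of size $\kappa$ to a maximal almost disjoint family in
$[L]^\kappa$. If it could be listed without repetitions as
$\{M_\alpha:\alpha<\kappa\}$, then picking a point from each
$M_\alpha\setminus\bigcup_{\beta<\alpha}M_\beta$ would give a set that
contradicts maximality.) Shrinking its members, we may assume that
$\Delta(A)=\kappa$ for all $A\in\acal$.

Let $Y$ be the set of points that lie in more than $\kappa$ members of
$\acal$. At most $\kappa$ members meet $L\setminus Y$; discard them.
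The remaining members are subsets of $Y$, so $Y\ne\emptyset$, and each
point of $Y$ still lies in more than $\kappa$ of them.

Write $Y\times\kappa=\{\langle y_\alpha,i_\alpha\rangle:
\alpha<\kappa\}$ and choose pairwise distinct $A_\alpha\in\acal$ with
$y_\alpha\in A_\alpha\subset Y$. As $\kappa$ is regular, the set
$B_\alpha=A_\alpha\setminus\bigcup_{\beta<\alpha}A_\beta$ omits fewer
than $\kappa$ points of $A_\alpha$. So it is dense in $A_\alpha$, and
$y_\alpha\in\overline{B_\alpha}$. Hence the sets
$\bigcup\{B_\alpha:i_\alpha=i\}$ $(i<\kappa)$ are disjoint and dense
in $Y$.
\end{proof}

\section{A simpler proof of the theorem concerning spread}

Consider the uncountable cardinals $\kappa$ for which $X$ has no
discrete subspace of size $\kappa$. The least of them is denoted by
$\spreh(X)$, the least regular one by $\rs(X)$, and the least
successor by $\ps(X)$. Pavlov \cite{Pa} obtained maximal resolvability
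from $\Delta(X)>\ps(X)$. Juh\'asz, Soukup and Szentmikl\'ossy
\cite[Theorem 2.2]{JSS} obtained it from $\Delta(X)\ge\rs(X)$, and it
is their theorem that we reprove.

Their proof is the simplest earlier one known to us. For regular
cardinals it passes through covers by left separated sets, the
hereditary Lindel\"of degree, and the non-stationary ideal. For
singular cardinals it either quotes Pavlov's theorem or uses a further
development \cite[2.6--2.10]{JSS}, involving local density and two
transfinite constructions with sets of maximal closure. We need just
one lemma for each case. The first contains the familiar extraction of
a discrete set from a set that is both left and right separated,
cf.\ \cite[2.12]{J}.

\begin{lemma}\label{lm:reg}
Let $\kappa$ be regular and let $X$ have no discrete subspace of size
$\kappa$. If some $Z\subset X$ has no dense subset of size $<\kappa$,
then $X$ has a non-empty $\kappa$-resolvable subspace.
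\end{lemma}

\begin{proof}
Choose recursively
$z_\alpha\in Z\setminus\overline{\{z_\beta:\beta<\alpha\}}$ for
$\alpha<\kappa$. We check that Lemma \ref{lm:ad} applies to
$L=\{z_\alpha:\alpha<\kappa\}$. Given $A\in[L]^\kappa$, let $S$ be the
set of those $z_\alpha\in A$ that have an open neighbourhood
$V_\alpha$ with $|V_\alpha\cap A|<\kappa$. We may take $V_\alpha$
disjoint from $\{z_\beta:\beta<\alpha\}$.

If $|S|=\kappa$, the regularity of $\kappa$ lets us choose strictly
increasing indices $\alpha_\xi$ $(\xi<\kappa)$ with
$z_{\alpha_\xi}\in S\setminus\bigcup_{\eta<\xi}V_{\alpha_\eta}$. Then
$V_{\alpha_\xi}$ contains neither an earlier nor a later term of this
sequence, so the terms form a discrete subspace of size $\kappa$, a
contradiction. Thus $|S|<\kappa$. Every open set that meets
$A\setminus S$ contains $\kappa$ points of $A$, and therefore
$\Delta(A\setminus S)=\kappa$.
\end{proof}

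For the singular case it is convenient to name a standard notion.

\begin{definition}
A {\em cell} is a non-empty space $K$ with $|K|=\Delta(K)$.
\end{definition}

A non-empty open subset of a cell is a cell of the same size.
Moreover, in any space each non-empty open set contains an open cell,
namely a non-empty open subset of least size.

\begin{lemma}\label{lm:sing}
Let $X$ be a cell of singular cardinality $\lambda$ that has no
discrete subspace of size $\kappa$, where $\kappa<\lambda$. Suppose
that every cell $K\subset X$ with $\kappa<|K|<\lambda$ is
$|K|$-resolvable. Then $X$ has a non-empty $\lambda$-resolvable
subspace.
\end{lemma}

\begin{proof}
Put $\theta=\kappa\cdot\cf(\lambda)<\lambda$. Let $\scal$ consist of
the subsets of $X$ that are disjoint unions of at most $\theta$ cells,
each of size $<\lambda$.

Every $Y\subset X$ has a dense subset in $\scal$. Indeed, split $Y$
into at most $\cf(\lambda)$ parts of size $<\lambda$, and in each part
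take a maximal disjoint family of relatively open cells. This family
has dense union in its part. It has fewer than $\kappa$ members, since
choosing one point from each member gives a discrete subspace. The
union of all these cells is the required set.

By Lemma \ref{lm:peel}, we may therefore assume that a non-empty open
set $U$ is covered by fewer than $\lambda$ disjoint members of
$\scal$. The non-empty traces on $U$ of the cells involved form a
partition $\kcal$ of $U$ into cells of size $<\lambda$, and
$|\kcal|<\lambda$ because $\theta<\lambda$.

In each $K\in\kcal$ with $|K|>\kappa$ choose disjoint dense sets
$E^K_i$ $(i<|K|)$. For $i<\lambda$ put
$$
\kcal_i=\{K\in\kcal:|K|>\kappa+|i|\},\qquad
E_i=\bigcup\{E^K_i:K\in\kcal_i\}.
$$
The sets $E_i$ are pairwise disjoint, and $E_i$ is dense in
$\bigcup\kcal_i$. The latter set is dense in $U$, because
$$
\Bigl|U\setminus\bigcup\kcal_i\Bigr|
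\le|\kcal|\cdot(\kappa+|i|)<\lambda=\Delta(U).
$$
So $U$ is $\lambda$-resolvable.
\end{proof}

The theorem now follows quickly.

\begin{theorem}[Juh\'asz, Soukup, Szentmikl\'ossy]\label{tm:main}
The following hold for every space $X$.
\begin{enumerate}[\upshape(1)]
\item If $\kappa$ is regular and $\spreh(X)\le\kappa\le\Delta(X)$,
then $X$ is $\kappa$-resolvable.
\item If $\rs(X)\le\Delta(X)$, then $X$ is maximally resolvable.
\end{enumerate}
In particular, $X$ is maximally resolvable whenever its spread is
countable and $\Delta(X)$ is uncountable.
\end{theorem}

\begin{proof}
(1) Non-empty open subspaces inherit the hypotheses, so by Lemma
\ref{lm:elkin} it is enough to find a non-empty $\kappa$-resolvable
subspace of $X$. Lemma \ref{lm:reg} provides one unless every subspace
of $X$ has a dense subset in $\scal=[X]^{<\kappa}$. But in that case
$X$ itself is $\kappa$-resolvable by Lemma \ref{lm:peel}: as
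$\kappa\le\Delta(X)$ is regular, fewer than $\kappa$ members of
$\scal$ cannot cover a non-empty open set.

(2) Let $\kappa=\rs(X)$. We show by induction on $\lambda\ge\kappa$
that every cell $K\subset X$ of size $\lambda$ is
$\lambda$-resolvable. For regular $\lambda$, apply (1) to $K$ and
$\lambda$. If $\lambda$ is singular then $\kappa<\lambda$, and by the
inductive hypothesis Lemma \ref{lm:sing} applies to each non-empty
open subset of $K$. So $K$ is $\lambda$-resolvable by Lemma
\ref{lm:elkin}.

Each non-empty open subset of $X$ contains an open cell. This cell has
size at least $\Delta(X)\ge\kappa$, so it is $\Delta(X)$-resolvable.
By Lemma \ref{lm:elkin}, so is $X$.

The last assertion is the case $\rs(X)=\omega_1$ of (2).
\end{proof}

Induction on the dispersion character is also used in \cite{JSS}, and
so is the assembling of dense sets from pieces of growing
resolvability; see Lemma 2.10 there, and \cite[Lemma 2.13]{JSS2}. What
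shortens the singular case here is the choice of $\scal$ in Lemma
\ref{lm:sing}. It yields pieces that cover an open set and are fewer
than $\lambda$ in number, so that density follows by counting points.

Finally, it is asked in \cite{JSS} whether $\rs(X)$ may be replaced by
$\spreh(X)$ in (2). This concerns the case where $\spreh(X)=\Delta(X)$
is singular. Our argument does not reach that case, since Lemma
\ref{lm:sing} requires $\kappa<\lambda$.

\end{document}
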